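# Torsion in linearized Legendrian contact homology: an obstruction, and the geography at each prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the integral linearized contact homology of a Legendrian knot in $\mathbb R^3$ is torsion-free whenever it has rank zero in degree $0$. This disproves the geography conjecture of Bourgeois and Connolly. We also show that rank two in degree $0$ suffices to realize any $p$-primary torsion allowed by duality. Together these results determine all possible linearized contact homologies after localization at any prime.

## 1. Introduction

All knots are Legendrian knots in standard $\mathbb R^3$ with rotation number $0$, and all augmentations are $\mathbb Z$-graded. A graded abelian group is *realized* if it is isomorphic to $LCH^\epsilon_*(\Lambda)$ for some knot $\Lambda$ and some $\mathbb Z$-valued augmentation $\epsilon$.

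Write $G\langle k\rangle$ for the group $G$ in degree $k$. A graded group is *admissible* if it is the direct sum of $\mathbb Z\langle1\rangle$ and finitely many pairs
$$\mathbb Z\langle k\rangle\oplus\mathbb Z\langle -k\rangle,\qquad (\mathbb Z/q)\langle k\rangle\oplus(\mathbb Z/q)\langle -k-1\rangle .$$

**Previous results.** Over $\mathbb Z/2$, duality is the only constraint on linearized homology [MS, BST]. Lipshitz and Ng [LN] found the first torsion for knots, and realized any finitely generated abelian group in any one degree other than $0,1$. In their construction each pair of cyclic summands comes with a copy of $\mathbb Z^2\langle0\rangle$.

The best previous result is due to Bourgeois and Connolly [BC, Theorem 1.1]. Using duality [Sab, EES], they show that every realized group is admissible. They also show that if $H$ is admissible, then $H\oplus\mathbb Z^{2d}\langle0\rangle$ is realized for some $d$ depending on the torsion of $H$. They conjecture that one can take $d=0$.

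**New results.** The conjecture fails for every nonzero torsion group.

**Theorem 1.** *If $LCH_0^\epsilon(\Lambda)$ has rank zero, then $LCH_k^\epsilon(\Lambda)$ is torsion-free for every $k$.*

On the other hand, one copy of $\mathbb Z^2\langle0\rangle$ per prime is enough, whatever the number, orders and degrees of the cyclic summands. Let $\nu(H)$ be the number of primes dividing the order of the torsion subgroup of $H$.

**Theorem 2.** *Every admissible $H$ with $\operatorname{rank}H_0\ge2\nu(H)$ is realized.*

Since $\operatorname{rank}H_0$ is even for admissible $H$, we obtain a complete answer at each prime.

**Corollary 3.** *Let $p$ be a prime. A graded group $H$ whose torsion is $p$-primary is realized if and only if it is admissible and either is torsion-free or has $\operatorname{rank}H_0>0$. The modules $LCH^\epsilon_*(\Lambda)\otimes\mathbb Z_{(p)}$, over all $(\Lambda,\epsilon)$, are exactly the localizations of these groups.*

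Over $\mathbb Z$, we leave open only the range $2\le\operatorname{rank}H_0<2\nu(H)$.

The proof of Theorem 1 uses the following lifting theorem. A *representation* on a finitely generated free graded module $V$ is a DGA map from the Chekanov–Eliashberg algebra to $(\operatorname{End}V,0)$ that sends the base point variable $t$ to $-1$.

**Theorem 4.** *Every representation of a knot over $\mathbb F_p$ lifts to a representation over the ring of integers of a finite extension of $\mathbb Q_p$.*

## 2. Matrices and duality

### 2.1. The DGA of a plat

By invariance we may assume that the front is a plat, with $n$ left cusps, $n$ right cusps, and crossings $a_1,\dots,a_\ell$ from left to right. Let $\mathcal S$ be the set of its $2n$ strands, each running from a left cusp to a right cusp. Let $\mu$ be the Maslov potential.

Slice $j$, just after $a_j$, orders $\mathcal S$ from top to bottom. The crossing $a_j$ exchanges $\alpha_j$ with the strand $\beta_j$ just below it. Give the matrix unit $e_{\alpha\beta}$ degree $\mu(\alpha)-\mu(\beta)$. Put $e_j=e_{\alpha_j\beta_j}$, which has degree $|a_j|$, and $\Sigma=\operatorname{diag}((-1)^\mu)$. For a cusp $c$, a subscript $c$ denotes the matrix position (upper strand, lower strand).

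Counting disks from left to right, as in [Siv] and [NRSSZ, §7], gives the differential with the signs of [LN]:
$$
\begin{gathered}
M_0=\Sigma\sum_{c\text{ left}}e_c,\qquad \partial a_j=(\Sigma M_{j-1})_{\alpha_j\beta_j},\\
M_j=(1-a_je_j)(M_{j-1}-\partial a_j\,\Sigma e_j)(1+a_je_j),\qquad \partial c=\tau_c+(\Sigma M_\ell)_c .
\end{gathered}\tag{1}
$$
Here $\tau_c=t$ at one right cusp and $\tau_c=1$ at the others. The matrix $M_j$ is strictly upper triangular for both slices $j-1$ and $j$, and $\partial M_j=\Sigma M_j^2$. The generators $c$ occur in no differential, so we ignore the values of representations on them.

Every integral augmentation sends $t$ to $-1$ [Lev], so we set $t=-1$. The equation $\partial c=0$ becomes $(M_\ell)_c=\kappa_c$ for a sign $\kappa_c$. The potentials of the upper strands have the same sum over left cusps as over right cusps. Hence
$$\prod_{c\text{ right}}\kappa_c=(-1)^{n-1}\prod_{c\text{ left}}(M_0)_c.\tag{2}$$

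We will use two elementary operations.

*Elimination.* Let $m$ be a square-zero matrix over any ring, strictly upper triangular for an end slice, with cusp entries $m_c=\pm1$. Put $\Delta=\sum m_ce_c$. Then $g=m\Delta^T+\Delta^T\Delta$ is unitriangular and $mg=g\Delta$.

*Rescaling.* Choose invertible elements $g_\alpha$ of degree $0$, equal on the two strands of each left cusp. The substitution $a_j\mapsto g_{\alpha_j}^{-1}a_jg_{\beta_j}$ conjugates every $M_j$ by $\operatorname{diag}(g_\alpha)$. For a knot, the left and right cusps are the vertices and edges of a cycle. So rescaling can adjust all but one of the right cusp entries independently.

### 2.2. Cochains

Fix an augmentation $\epsilon$. A *$k$-cochain* $w$ is a function on the crossings of degree $k$, extended by zero to the other generators. Put $\delta w=w\circ\partial^\epsilon$, a function on crossings and right cusps. For $k\le0$, cocycles modulo coboundaries give the linearized cohomology $LCH^k$.

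Put $d=M_0$ and $G_j=(1+\epsilon(a_1)e_1)\cdots(1+\epsilon(a_j)e_j)$, so that $\epsilon(M_j)=G_j^{-1}dG_j$. Let $\mathfrak n_j\subset\mathfrak b_j$ be the strictly and weakly upper triangular matrices for slice $j$, transported by $x\mapsto G_jxG_j^{-1}$. Put $E_j=G_je_jG_j^{-1}$. Then $d\in\mathfrak n_j$, and $E_j$ spans a complement to $\mathfrak n_{j-1}\cap\mathfrak n_j$ in $\mathfrak n_{j-1}$. Define
$$\Phi_j(w)=\sum_{i\le j}w(a_i)E_i .$$
Induction on $j$ gives:

$(*)$ The map $w\mapsto(\Phi_j(w)\bmod\mathfrak n_j)_j$ is a bijection from cochains to sequences $(x_j\bmod\mathfrak n_j)_j$ with $x_0=0$ and $x_j\equiv x_{j-1}\pmod{\mathfrak n_{j-1}+\mathfrak n_j}$.

In every degree write $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$. Differentiate (1) at $\epsilon$ in the direction $w$. The transported derivative of $M_j$ is
$$N_j(w)=[d,\Phi_j(w)]-\Sigma\Phi_j(\delta w)\ \in\ \mathfrak n_{j-1}\cap\mathfrak n_j.\tag{3}$$
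Since $\Sigma d=-d\Sigma$, it follows that
$$\Phi_j(\delta s)\equiv-\{d,\Sigma\Phi_j(s)\}\pmod{\mathfrak n_{j-1}\cap\mathfrak n_j}.\tag{4}$$
By (3), $(*)$ and elimination over the dual numbers, $u$ is a cocycle if and only if
$$[d,\Phi_j(u)]\in\mathfrak n_j\text{ for all }j,\qquad [d,\Phi_\ell(u)+\Psi]=0\text{ for some }\Psi\in\mathfrak n_\ell.\tag{5}$$
We take $\Psi$ homogeneous of the same degree as $u$.

The perfect pairing $\langle x,y\rangle=\operatorname{tr}(\Sigma xy)$ satisfies
$$\mathfrak n_j^\perp=\mathfrak b_j,\qquad \langle x,[d,y]\rangle=\langle\{d,x\},y\rangle .$$
As $\{d,d^T\}=1$, every $y$ commuting with $d$ has $\operatorname{tr}(\Sigma y)=0$.

By elimination, $d=G\Delta G^{-1}$ with $G=G_\ell g$ and $\Delta=\sum\kappa_ce_c$. Put $\theta=G\Delta^TG^{-1}$, so that $\{d,\theta\}=1$. Pairing $\theta$ with (3) for $j=\ell$ gives
$$\sum_c\pm\delta w(c)+\sum_j\langle\theta,\Sigma E_j\rangle\,\delta w(a_j)=0\quad\text{for all }w.$$
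So there is a *fundamental cycle*, in which every right cusp has coefficient $\pm1$.

### 2.3. The product detects cohomology

For cocycles $w,u$, let $w\cdot u$ be the $(1,3)$ entry of $\rho\circ\partial$, where
$$\rho=\begin{pmatrix}\epsilon&w&0\\0&\epsilon&u\\0&0&\epsilon\end{pmatrix}.$$
This is the usual product. It is a coboundary if either factor is. The next lemma is a form of Sabloff duality (compare [Sab, CEKSW] over $\mathbb Z/2$). We prove it because we need it in every characteristic.

**Lemma 5.** *Let $\Lambda$ be a knot and $k\ge0$. There is a bilinear form $\omega(w,u)$ on cocycles of degrees $-k$ and $k$, compatible with change of coefficients, with the following properties.*

1. *If $w\cdot u$ is a coboundary, then $\omega(w,u)=0$.*
2. *Over a field, if $\omega(w,u)=0$ for all $u$, then $w$ is a coboundary.*

*Proof.* With $\Psi$ as in (5) for $u$, set
$$\omega(w,u)=\sum_ju(a_j)\langle\Phi_{j-1}(w),E_j\rangle+\langle\Phi_\ell(w),\Psi\rangle .$$
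Two choices of $\Psi$ differ by an element of $\mathfrak n_\ell$ commuting with $d$. Also $\Phi_\ell(w)$ is congruent modulo $\mathfrak n_\ell$ to a matrix commuting with $d$. So the choice does not matter.

(1) Suppose $w\cdot u=-\delta y$. Then $\epsilon+\xi w+\eta u+\xi\eta y$ is a representation, where $\xi,\eta$ are the $3\times3$ matrix units in positions $(1,2)$ and $(2,3)$. For this representation $G_\ell$ is replaced by $\mathbf GG_\ell$, where
$$\mathbf G=1+\xi\Phi_\ell(w)+\eta\Phi_\ell(u)+\xi\eta\Big(\Phi_\ell(y)+\sum_ju(a_j)\Phi_{j-1}(w)E_j\Big).$$
Elimination gives $\mathbf N=1+\xi\Psi'+\eta\Psi+\xi\eta\Psi''$, with $\Psi,\Psi',\Psi''\in\mathfrak n_\ell$, such that $\mathbf{GN}$ commutes with $d$. Applying $\operatorname{tr}(\Sigma\,\cdot)$ to its $\xi\eta$-coefficient gives $\omega(w,u)=0$.

(2) The formula for $\omega$ is a linear function of $(u,\Psi)$ vanishing on the solutions of (5). So it is a linear combination of those equations. That is, it equals
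$$\sum_{j\ge1}\langle\{d,F_j\},\Phi_j(u)\rangle+\langle\{d,F\},\Phi_\ell(u)+\Psi\rangle$$
for some $F$ and $F_j\in\mathfrak b_j$ of degree $-k-1$. This degree is nonzero, so $F_j\in\mathfrak n_j$. Put
$$S_j=F+\sum_{i>j}F_i,\qquad P_j=\Phi_j(w)-\{d,S_j\}.$$
Comparing coefficients gives $P_\ell\in\mathfrak b_\ell$ and $\langle P_{j-1},E_j\rangle=0$.

If $P_j\in\mathfrak b_j$, then $P_{j-1}+w(a_j)E_j=P_j-\{d,F_j\}$ lies in $\mathfrak b_j$ and is orthogonal to $E_j$. It therefore lies in $\mathfrak b_{j-1}$. By downward induction $P_j\in\mathfrak b_j$ for all $j$, and the diagonal $f$ of $G_j^{-1}P_jG_j$ is independent of $j$.

If $k>0$, then $f=0$. If $k=0$, note that $[d,P_0]=0$, and that $[d,P_\ell]=N_\ell(w)$ is the transport of a matrix with zero cusp entries. So $f$ agrees across every cusp and is a constant $\lambda$. Adding $\lambda d^T$ to $F$ makes it zero. Thus we may assume $P_j\in\mathfrak n_j$ for all $j$.

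Now $x=\{d,S_0\}=-P_0$ lies in $\mathfrak n_0$, commutes with $d$, and has degree different from $1$. Hence $d^Tx\in\mathfrak n_0$ and $\{d,d^Tx\}=x$. Adding $d^Tx-S_0$ to $F$ leaves every $P_j$ unchanged and puts $S_0$ in $\mathfrak n_0$. By $(*)$, there is a cochain $s$ with $S_j\equiv-\Sigma\Phi_j(s)$ modulo $\mathfrak n_j$. Then (4) and $(*)$ give $w=\delta s$. ∎

## 3. A stratification over $\mathbb Z$

This section adapts the ruling decomposition of Henry and Rutherford [HR] to graded representations over $\mathbb Z$. The normal forms come from [Bar, PT], the count of returns from [NS], and the passage from representations to parallel copies from [LR].

Let $\Lambda$ be a knot and $V$ a free graded abelian group with an ordered homogeneous basis of size $N$. Let $U$ be the group of degree-preserving upper unitriangular matrices on $V$. Define $X$ to be the affine $\mathbb Z$-scheme of assignments $\rho(a_j)\in\operatorname{End}V$, of degree $|a_j|$, such that
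$$\rho(\partial a_j)=0\text{ for all }j,\qquad \kappa_c\,\rho((M_\ell)_c)\in U\text{ for all right cusps }c .$$

View $\rho(M_j)$ as a scalar matrix with indices $(\alpha,v)$, where $v$ is a basis vector. Order the indices lexicographically and give $(\alpha,v)$ degree $\mu(\alpha)-|v|$.

Each crossing factors into $N^2$ adjacent transpositions of indices, called *steps*. A step exchanging indices $\alpha<\beta$ conjugates the current matrix $m$ by $1+ze_{\alpha\beta}$. Here $z$ is an entry of $\rho(a_j)$, and is zero unless $\alpha,\beta$ have equal degree. The equations $\rho(\partial a_j)=0$ say exactly that $m$ stays strictly upper triangular.

A *normal form* for $m$ is an expression $m=g^{-1}\Delta g$, where $g$ is unitriangular of degree $0$ and $\Delta=\sum\lambda_{\gamma\gamma'}e_{\gamma\gamma'}$. The sum runs over a partition of the indices into pairs $\gamma<\gamma'$, and the $\lambda_{\gamma\gamma'}$ are units. Comparing entries in an equation $\Delta g=g\Delta'$ shows that $\Delta$ is unique.

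For indices of equal degree, write $\gamma\prec\gamma'$ in either of two cases:

- $\gamma$ is the upper member of its pair and $\gamma'$ is the lower member of its pair;
- both are upper or both are lower, and their partners satisfy $\bar\gamma<\bar\gamma'$.

In the first case $e_{\gamma\gamma'}$ commutes with $\Delta$. In the second, conjugating $\Delta$ by $1+ye_{\gamma\gamma'}$ has the same effect as conjugating by a suitable unitriangular matrix $1+y'e_{\bar\gamma\bar\gamma'}$.

The initial matrix is in normal form. Consider a step exchanging $\alpha<\beta$. It is impossible if they are paired. If they are unpaired and of different degrees, nothing changes. If their degrees agree, write
$$g(1+ze_{\alpha\beta})=(1+z'e_{\alpha\beta})g',\qquad z'=z+g_{\alpha\beta},\tag{6}$$
with $g'$ unitriangular for both orders. Use $z'$ as the new coordinate. There are three types of step.

- **Return:** $\alpha\prec\beta$ and $z'$ is arbitrary. Then $\Delta$ is unchanged.
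- **Departure:** $\beta\prec\alpha$ and $z'=0$. Then $\Delta$ is unchanged.
- **Switch:** $\beta\prec\alpha$ and $z'$ is a unit. Then $\Delta$ is conjugated by the middle factor in
$$\begin{pmatrix}1&z'\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\1/z'&1\end{pmatrix}\begin{pmatrix}0&z'\\-1/z'&0\end{pmatrix}\begin{pmatrix}1&0\\1/z'&1\end{pmatrix}.$$
The first factor is absorbed because $\beta\prec\alpha$. The last is unitriangular for the new order.

Fixing the types of all steps defines a locally closed subscheme $T\subset X$, called a *stratum* if it is nonempty. Order the strata lexicographically, with departures before switches. Then every initial union of strata is closed.

Follow the $nN$ pairs through the steps. Let $\Gamma_T$ be the graph with these pairs as vertices and one edge for each switch. Let $b_0,b_1$ be its Betti numbers. Dimensions of strata are taken relative to $\mathbb Z$.

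**Proposition 6.** *Each stratum is isomorphic over $\mathbb Z$ to $\mathbb G_m^{b_1}\times\mathbb A^r$, where $r$ is its number of returns. The integer $2\dim T-b_0-b_1$ is independent of $T$.*

*Proof.* Before the right cusp conditions are imposed, each switch gives a coordinate in $\mathbb G_m$ and each return gives one in $\mathbb A^1$. The cusp conditions say that the last $\Delta$ is $\sum\kappa_ce_c\otimes1_V$.

Give a pair $\gamma<\gamma'$ the value $\lambda_{\gamma\gamma'}^{(-1)^{\deg\gamma}}$. A switch multiplies the values of its two pairs by $y$ and $-y^{-1}$, where $y=(z')^{\pm1}$. So the cusp conditions give one monomial equation at each vertex. Solve these along a spanning forest. What remains is one equation of signs for each component of $\Gamma_T$.

The indices in a component are closed under the first and last pairings. As $\Lambda$ is connected, they form a set $\mathcal S\times J$. Regard a pairing as a bijection from even-degree to odd-degree indices. Each switch changes it by a transposition, and the first and last pairings differ by $|J|$ cycles of length $n$. So the number of switches in the component is congruent to $(n-1)|J|$ modulo $2$. By (2), the sign equation holds. This proves the first claim.

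For the second, count the equal-degree indices $\gamma<\gamma'$ with $\gamma\prec\gamma'$. Use weight $1$ in the first case of the definition of $\prec$, and weight $1/2$ in the second. A return lowers the count by one, a departure raises it by one, and other steps preserve it. The first and last counts are fixed, so returns minus departures is independent of $T$. Hence so is $s+2r$, where $s$ is the number of switches. Finally, $b_1-b_0=s-nN$ gives
$$2\dim T=b_0+b_1+(s+2r)-nN.\qquad∎$$

We need two further observations.

**(F)** If $\Gamma_T$ is a forest, all switch parameters are $\pm1$. An integral point of $X$ lying in $T(\mathbb Q)$ then lies in $T(\mathbb Z)$, since the algorithm divides only by $\pm1$.

**(T)** A first-order deformation of a field-valued point keeps the types of the first $i$ steps if and only if each resulting matrix $m$ varies by $[m,b]$ with $b$ upper triangular. If every $b$ can be taken strictly upper triangular, then the matrices $\Delta$, and hence the switch parameters, do not vary.

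Indeed, the condition in (T) says that each deformed matrix has a normal form. It remains to see that this forces $z'=0$ at a departure. There we get $\Delta x=x\Delta'$, where $\Delta'$ has the same pairing as $\Delta$, and $x=(1+z'e_{\alpha\beta})g''$ with $g''$ unitriangular for the new order. Thus $x_{\alpha\beta}=z'$. If $\beta$ is upper and $\alpha$ is lower, this entry vanishes because $x$ preserves $\operatorname{im}\Delta$. Otherwise it is a unit multiple of $x_{\bar\alpha\bar\beta}=0$.

## 4. Proof of Theorem 4

We use an Euler class argument on the Springer resolution. Work over $\mathbb Z_{(p)}$, with Chow groups and refined Gysin maps as in [Ful, Chapters 6 and 20]. Gysin maps commute with one another, with proper pushforward and with flat pullback.

Call a scheme $Y$ *good* if the Gysin map $i^!:A_*(Y)\to A_*(Y_{\mathbb F_p})$ is onto. Open subsets of affine space are good. By the localization sequence, $Y$ is good if a closed subscheme and its complement are good. By homotopy invariance, $Y$ is good if and only if $Y\times\mathbb A^r$ is. Proposition 6 therefore shows that $X$ is good.

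Fix a right cusp $c_0$. Let $X_1\subset X$ be defined by $\rho(\partial c)=0$ for $c\ne c_0$. Rescaling gives $X\cong X_1\times U^{n-1}$, so $X_1$ is good.

Let $B\supset U$ be the Borel subgroup of the group $\operatorname{Aut}V$ of graded automorphisms. Put
$$\mathcal F=\operatorname{Aut}V/B,\qquad \widetilde X=\operatorname{Aut}V\times_BX_1 .$$
Over each Schubert cell, $\widetilde X$ is the product of that cell with $X_1$. So $\widetilde X$ is good. The matrix $\kappa_{c_0}\rho((M_\ell)_{c_0})-1$ defines a map
$$\widetilde X\longrightarrow\operatorname{Aut}V\times_B\operatorname{Lie}U=T^*\mathcal F .$$
The preimage of the zero section is $\operatorname{Rep}\times\mathcal F$, where $\operatorname{Rep}$ is the scheme of representations on $V$.

Suppose an irreducible component $Z$ of $\operatorname{Rep}$ lies in the special fibre. By goodness, $[Z\times\mathcal F]=i^!\alpha$ for some $\alpha\in A_*(\widetilde X)$. Intersect with the zero section and push forward to $\operatorname{Rep}$. The top Chern class of $T^*\mathcal F$ has degree $\pm\chi(\mathcal F)\ne0$. So the excess intersection formula gives
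$$\pm\chi(\mathcal F)[Z]=i^!\beta\quad\text{for some }\beta\in A_*(\operatorname{Rep}).$$

Restrict to the complement of the other components of $\operatorname{Rep}$. There $\beta$ is supported in the special fibre, so $i^!\beta=0$, the normal bundle of $i$ being trivial. But the restriction of $[Z]$ generates the top Chow group, which is infinite cyclic. This is a contradiction.

So every component of $\operatorname{Rep}$ dominates $\operatorname{Spec}\mathbb Z_{(p)}$. Each $\mathbb F_p$-point therefore lies on an integral one-dimensional subscheme dominating $\operatorname{Spec}\mathbb Z_{(p)}$. Normalizing and completing gives the lift. ∎

## 5. Proof of Theorem 1

Assume that $LCH_0^\epsilon(\Lambda)$ has rank zero, and fix a prime $p$. By admissibility, the torsion subgroups in degrees $k$ and $-k-1$ are isomorphic. It suffices to exclude $p$-torsion for $k\ge0$.

### 5.1. Degree zero

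Suppose $LCH_0$ has $p$-torsion. Call a $0$-cocycle over $\mathbb F_p$ *liftable* if it is the reduction of an integral cocycle.

By universal coefficients and admissibility, the liftable classes form a half-dimensional subspace $L$ of the nonzero space $LCH^0(\mathbb F_p)$. Every rational $0$-cocycle is a coboundary, so $\omega$ vanishes on $L\times L$. By Lemma 5, $\omega$ is nondegenerate on $LCH^0(\mathbb F_p)$. Therefore:

$(**)$ If $u$ is not liftable, there is a liftable $w$ such that $u\cdot w$ is not a coboundary.

Take $V=\mathbb Z^2$ in degree $0$. Consider the point $\epsilon I\in X(\mathbb Z)$ and its reduction $x\in X(\mathbb F_p)$.

**Step 1: tangent vectors.** Write $w^{vv'}$ for the $2\times2$ matrix whose only nonzero entry is the cochain $w$, in position $(v,v')$. A tangent vector to $X$ at $\epsilon I$ or $x$ is a matrix of $0$-cocycles, except that the $(1,2)$ entry need only satisfy $\delta w=0$ on crossings.

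Such an entry is uniquely a cocycle plus an infinitesimal rescaling. Indeed, rescaling removes $\delta w$ at all cusps but one, and the fundamental cycle forces it to vanish at the last. A rescaling $w$ has $N_j(w)\in[d,\mathfrak b_j]$ for all $j$.

Transport matrices as in §2.2, and consider the four steps of crossing $j$. The vector $w^{vv'}$ varies only the $(v,v')$ block of $m$. The variation is $[d,\Phi_{j-1}(w)]$ until $(\alpha_j,v)$ passes $(\beta_j,v')$, and is $[d,\Phi_j(w)]$ afterwards.

The same block of the strictly upper triangular matrices contains $\mathfrak n_{j-1}$ until that step, and contains $\mathfrak n_{j-1}\cap\mathfrak n_j$ afterwards. For $(v,v')=(1,2)$, that step is the last of the four; the block contains $\mathfrak b_{j-1}$ before it and equals $\mathfrak b_j$ after it. Using (4), we conclude:

(a) Coboundaries in any position, and rescalings in position $(1,2)$, change no $\Delta$.

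(b) If $u$ is a cocycle with $N_{j'}(u)\in[d,\mathfrak b_{j'}]$ for all $j'<j$, then $u^{12}$ changes no $\Delta$ before the last step of crossing $j$.

**Step 2: the stratum of $\epsilon I$.** Let $T_0$ be the stratum containing the rational point $\epsilon I$, and let $D=\dim T_0$. By (a) and (T), every rational tangent vector to $X$ at $\epsilon I$ is tangent to $T_0$ and fixes the switch parameters. So this tangent space has dimension $D$, and $\Gamma_{T_0}$ is a forest.

By (F), $\epsilon I\in T_0(\mathbb Z)$. Since $T_0$ is smooth over $\mathbb Z$, the tangent space to its special fibre at $x$ consists of the reductions of integral tangent vectors to $X$. In particular, for a cocycle $u$ over $\mathbb F_p$, the vector $u^{vv'}$ is tangent to $T_0$ exactly when $u$ is liftable.

Conjugation by $\operatorname{diag}(y,1)$ is a $\mathbb G_m$-action fixing $\epsilon I$. Each parameter $z'$ is homogeneous for it. Its weight is $\pm1$ if the step mixes the two copies of $\mathcal S$, and $0$ otherwise. So $T_0$ has no mixed switches, and $\Gamma_{T_0}$ has two components. For any stratum $T$, Proposition 6 gives $2(\dim T-D)=b_0+b_1-2\ge-1$. Hence
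$$\dim T\ge D\quad\text{for every stratum }T.\tag{7}$$

**Step 3: the last departure that matters.** Let $Y_i\subset X$ be the subscheme on which the first $i$ steps have the same types as on $T_0$. The germs of $X$ and $T_0$ at $x$ differ, since non-liftable cocycles exist. Let $Y=Y_{i-1}$ be the last of these schemes whose germ differs from that of $T_0$.

Step $i$ is then a departure, with parameter $\zeta$, and near $x$ we have $T_0=\{\zeta=0\}\subset Y$. Choose homogeneous linear forms $y_1,\dots,y_D$ in the entries of $\rho-\epsilon I$ that are local coordinates on $T_0$. Then
$$\widehat{\mathcal O}_{Y,x}=\mathbb Z_p[[y_1,\dots,y_D,\zeta]]/\zeta\mathcal I$$
for a proper ideal $\mathcal I$, which contains the weight components of its elements.

So $Y_{\mathbb F_p}$ has a tangent vector at $x$ not tangent to $T_0$. The conditions in (T) decouple into the four blocks. We may therefore take this vector to be $u^{vv'}$, with $u$ a non-liftable cocycle. If step $i$ belongs to crossing $j$, then (T) shows that $u$ satisfies the hypothesis of (b). Hence $u^{12}$ is tangent to $Y$. It is not tangent to $T_0$, so $\zeta$ has nonzero derivative along it.

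The line $x+\lambda u^{12}$ lies in $X$. By homogeneity, each successive parameter $z'$ is constant or linear on it. So the line lies in $Y$, and its generic point lies in a stratum $T\subset Y$ on which $\zeta$ is invertible. The closure of $T$ contains $x$. By (7),
$$\dim\ \mathbb Z_p[[y,\zeta]]/\mathcal I\ \ge\ D+1.\tag{8}$$

**Step 4: the contradiction.** Choose $w$ as in $(**)$. The tangent vector $\lambda u^{12}+\lambda'w^{21}$ defines, linearly on coordinates, a map
$$\mathbb Z_p[[y,\zeta]]\longrightarrow\mathbb F_p[\lambda,\lambda']/(\lambda^2,\lambda'^2).$$
If it killed $\zeta\mathcal I$, it would give a point of $X$ over this ring. The $\lambda\lambda'$-coefficient of the $(1,1)$ entries of the equations would then exhibit $u\cdot w$ as a coboundary. So it does not kill $\zeta\mathcal I$.

Since $\zeta$ maps to a multiple of $\lambda$, some $\phi\in\mathcal I$ has nonzero derivative along $w^{21}$. Passing to a weight component, we may assume that $\phi$ has nonzero weight. In particular its constant term in $\mathbb Z_p$ is zero.

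The ring $\mathbb Z_p[[y,\zeta]]/(\phi)$ is a regular local ring of dimension $D+1$. By (8), $\mathcal I=(\phi)$. Hence $\zeta\mathcal I\subset(y,\zeta)^2$, and $Y$ has a tangent space of dimension $D+1$ at $\epsilon I$ in characteristic zero. This contradicts Step 2.

So $LCH_0=0$. By admissibility $LCH_{-1}$ is torsion-free. Thus $LCH^0$ vanishes over every field.

### 5.2. Positive degrees

Suppose $LCH_k$ has $p$-torsion for some $k\ge1$. Let $u_1,\dots,u_m$ be a basis of the $k$-cocycles over $\mathbb F_p$. By Smith normal form there are an integral $k$-chain $z$, supported on crossings, and an integer $q\ne0$ such that $qz$ is a boundary and some $u_j(z)\ne0$.

Let $V=\mathbb Z\langle k\rangle\oplus\mathbb Z^m\langle0\rangle$ and $u=(u_1,\dots,u_m)$. The matrix $\begin{pmatrix}\epsilon&u\\0&\epsilon I\end{pmatrix}$ is a representation over $\mathbb F_p$. By Theorem 4 it lifts over a discrete valuation ring $R$ of characteristic zero, with uniformizer $\pi$. Write a lift as
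$$\rho=\begin{pmatrix}\epsilon+\pi^rx&\tilde u\\ \pi^rw&\epsilon I+\pi^ry\end{pmatrix},\qquad r\ge1 .$$
Modulo $\pi^r$ each $\tilde u_j$ is a cocycle. Evaluating on $qz$ shows that $\pi^r$ divides $q$. So we may choose a lift over $R$ with $r$ maximal.

Reduce the lower two blocks of $\rho\circ\partial=0$ modulo $\pi^{r+1}$. Over the residue field we get
$$\delta w_i=0,\qquad w_i\cdot u_j=-\delta y_{ij}\quad\text{for all }i,j .$$
By Lemma 5, each $w_i$ is a coboundary modulo $\pi$.

We now modify $\rho$ by DGA homotopies. Given matrices $K(a_j)$ of degree $|a_j|+1$, define inductively
$$\rho'(a_j)=\rho(a_j)+K(\partial a_j),\qquad K(ab)=K(a)\rho(b)+(-1)^{|a|}\rho'(a)K(b).$$
This makes sense because $\partial a_j$ involves only earlier crossings. By induction $\rho'-\rho=K\partial$ on the algebra generated by the crossings, so $\rho'$ is a representation.

If $K=\pi^rs$ lies in the lower left block, then $\rho'\equiv\rho$ modulo $\pi^r$, and $w$ changes by $\delta s$ modulo $\pi$. So we can arrange $w\equiv0$ modulo $\pi$. The entries of $x$ and $y$ are then $0$-cocycles modulo $\pi$, hence coboundaries by §5.1. A block diagonal homotopy divisible by $\pi^r$ removes them modulo $\pi$ and keeps $w\equiv0$. This increases $r$, a contradiction. ∎

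## 6. Proof of Theorem 2

As in [BC], we link unknots with a trefoil and then join the components. The new ingredient is a family of spiral unknots. One that winds $m$ times detects the $m$-th power of an augmentation value.

For plat links we allow arbitrary signs as the values $\epsilon((M_\ell)_c)$. For a knot, rescaling by signs turns such an assignment into an ordinary augmentation with the same homology.

An augmentation is *split* if it vanishes on crossings between different components. Its linearized complex is then the direct sum of the complexes of the components and one *mixed complex* for each ordered pair of distinct components. Legendrian isotopy carries split augmentations to split augmentations with the same homology [Ng].

### 6.1. Joining components

The following is a variant of the connected sum formula in [BC].

**Lemma 7.** *If a link $L$ with $r$ components has a split augmentation, then there is an augmented knot $\Lambda$ with $LCH(L)\cong LCH(\Lambda)\oplus\mathbb Z^{r-1}\langle1\rangle$.*

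*Proof.* It suffices to join two components. Reidemeister I moves create right cusps with any Maslov potential. So we may assume that adjacent right cusps $c,c'$ lie on different components, and that their strands $1,2$ and $3,4$ satisfy $\mu(2)=\mu(3)$. Add a last crossing $s$ between strands $2$ and $3$, with $\epsilon(s)=1$. By (1) this gives a split augmentation of the new link.

Let $x,y=\pm1$ be the $(1,2)$ and $(3,4)$ entries of $\epsilon(M_\ell)$, and let $n_{ij}$ be the linear part of $(M_\ell)_{ij}$. Up to the signs of the cusp generators, the old differentials are $\partial c=n_{12}$ and $\partial c'=n_{34}$. The new ones are
$$\partial\tilde c=n_{12}+n_{13}+xs,\qquad\partial\tilde c'=n_{24}-n_{34}-ys .$$
Cancelling $\tilde c$ against $s$ leaves
$$\partial\tilde c'=xy\,n_{12}-n_{34}+(n_{24}+xy\,n_{13}).$$
Since $\partial M_\ell=\Sigma M_\ell^2$, the bracket equals $\pm\partial n_{14}$ and is removed by a change of basis.

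The result is the subcomplex of the old complex in which $c,c'$ are replaced by $xy\,c-c'$. The quotient is $\mathbb Z\langle1\rangle$, and the fundamental cycle of the component of $c$ splits it off. ∎

### 6.2. Computing mixed complexes

We specify augmentations by *Morse complex sequences* [HR]. Each slice of a front carries a strictly upper triangular differential of degree $1$ on the free abelian group on its strands. It evolves by three rules.

- A crossing conjugates it by $1+ze_{\alpha\beta}$, where the parameter $z\in\mathbb Z$ is zero unless the crossing has degree $0$.
- A cusp adds or removes a direct summand $\mathbb Z\xrightarrow{\pm1}\mathbb Z$.
- An upper triangular graded change of basis is allowed anywhere.

To obtain an augmentation, pull the cusps out to plat position as thin fingers carrying their summands. Then push all changes of basis to the right using (6). If the sequence is a direct sum over the components, the augmentation is split.

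Fix an ordered pair of distinct components. Let $\mathcal H_j$ be the corresponding block of $\mathfrak n_j$. It is the complex of maps between the two slice complexes that preserve the filtration by height. Apply (3) and $(*)$ to the opposite block and dualize. This identifies a mixed chain complex with the cokernel of the injective difference map
$$\bigoplus_{j\ge1}(\mathcal H_{j-1}\cap\mathcal H_j)\longrightarrow\bigoplus_{j\ge1}\mathcal H_j .$$
The differential is the usual one on Hom complexes, up to sign convention. Since $\mathcal H_0$ is acyclic, the mixed complex is the homotopy colimit of
$$\mathcal H_0\leftarrow\mathcal H_0\cap\mathcal H_1\to\mathcal H_1\leftarrow\cdots\to\mathcal H_\ell.\tag{9}$$

Consider a run of crossings with zero parameters in which no two strands cross twice. Each matrix unit is present during an initial or final segment of the run. So the run may be collapsed to its first term, its last term and their intersection. After such collapsing, thin fingers contribute only acyclic summands. Thus (9) applies to arbitrary fronts, with each cusp giving a quasi-isomorphism.

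**Closing a pattern.** Take a front in the cylinder $S^1\times\mathbb R$ with a periodic split Morse complex sequence. Suppose its complex $C$ at a base slice is acyclic. Form its satellite with the standard unknot [NT]: take $\operatorname{rank}C$ vertical translates of the standard eye, and insert the pattern in the upper strands.

Near each end of the satellite use the complex $C\otimes Q$, where $Q=(\mathbb Z\xrightarrow1\mathbb Z)$, with zero crossing parameters. In the plat order, elimination splits it into cusp summands. Once the upper strands are separated from the lower ones, a contraction of $C$ gives a unitriangular change of basis splitting it into an upper and a lower copy of $C$. Run the pattern on the upper copy. This defines a split augmentation of the satellite.

Let $\mathcal H$ be the filtered Hom complex at the base slice. Collapse the crossings at either end of the satellite. The outermost term of (9) is acyclic. The intersection term is $\mathcal H\otimes\mathfrak b(Q)$, where $\mathfrak b(Q)$ is the complex of upper triangular endomorphisms of $Q$. It is quasi-isomorphic to $\mathcal H\otimes\mathrm{id}$.

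In the middle slices, the maps from the lower copy to the upper copy form an acyclic subcomplex. The quotient is the sum of the upper and lower filtered Hom complexes, and $\mathcal H\otimes\mathrm{id}$ maps to it diagonally. Hence the mixed complex of the satellite is the homotopy colimit of the *circular* zigzag (9) of the pattern, up to signs on the gluing maps.

### 6.3. The pattern

Fix an integer $q\ge2$ and a horizontal band in the cylinder, called the *core*.

**The component $W$.** It has a strand $x$ in the core and a strand $y$ far below, with $dy=x$, except in one *clasp*. From left to right, the clasp is as follows.

1. A left cusp creates $x',y'$ in the core, just below $x$, with $dy'=x'$ and $\mu(x')=\mu(x)$.
2. The strand $y'$ descends to just above $y$.
3. The strands $x,x'$ cross with parameter $q$, and $y',y$ cross with parameter $0$.
4. The strand $x$ descends and meets $y$ in a right cusp.

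In step 3 the basis vector $x'$ becomes $x'+qx$. We then replace $y'$ by $y'+qy$. The complex is again a sum of two elementary complexes, so step 4 is allowed. The strands $x',y'$ continue as $x,y$.

The satellite of $W$ is a knot with four crossings, all of degree $0$, and three right cusps. By [LN, §2.5], a knot with no generators of negative degree has homology $\mathbb Z\langle1\rangle\oplus\mathbb Z^{tb+1}\langle0\rangle$ for every integral augmentation. Here this is $\mathbb Z\langle1\rangle\oplus\mathbb Z^2\langle0\rangle$.

**The spiral $E(m)$, for $m\ge1$.** It has strands $A_1,\dots,A_m$ above the core and $B_1,\dots,B_m$ between the core and $y$. Both families are numbered downwards, and $dB_i=A_i$. The strands are parallel except in one short interval away from the clasp, where the following happens from left to right.

1. The strand $A_m$ descends across the core and $B_1,\dots,B_{m-1}$, and meets $B_m$ in a right cusp.
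2. The remaining indices increase by one.
3. A left cusp creates $A_1,B_1$ just above the core. Then $B_1$ descends across the core, and $A_1$ rises across $A_m,\dots,A_2$.

All new crossing parameters are zero. Thus $E(m)$ is a single long pair of strands $(A,B)$ that passes the clasp $m$ times.

Consider $E(m)$ alone, and read it starting from its left cusp. For $m>1$, the strand $A_m$ crosses $A_1$ and then $B_1$. A Reidemeister II move at that cusp removes both crossings. Operations 3 and 1 then commute, and the result is $E(m-1)$. As $E(1)$ is an eye without crossings, the satellite of $E(m)$ is a standard unknot. Its homology is $\mathbb Z\langle1\rangle$.

We can add any number of spirals, enlarging the core to contain each one before adding the next.

**Proposition 8.** *The mixed complexes between different spirals are acyclic. The two mixed complexes between $W$ and $E(m)$ have homologies $(\mathbb Z/q^m)\langle k\rangle$ and $(\mathbb Z/q^m)\langle-k-1\rangle$. Here $k$ can be prescribed by the choice of Maslov potential on $E(m)$.*

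*Proof.* Let $K$ be $W$ or a spiral inside the core of $E(m)$. Each slice complex of $E(m)$ is a direct sum of pairs $(A,B)$. So the circular zigzag unwinds to a linear zigzag along the spiral, and the gluing signs are irrelevant.

For one pair $(A,B)$, let $F_A\subset F_B$ be the subcomplexes of the slice complex of $K$ spanned by the strands above $A$ and above $B$. Put $J=F_B/F_A$. Up to shift, the filtered maps from the pair to $K$ form the cone of $F_A\to F_B$, which is naturally quasi-isomorphic to $J$. The filtered maps in the other direction similarly give the dual $J^*$.

When a strand of $K$ crosses $A$ or $B$ upwards, the zigzag of complexes $J$ has the natural forward arrow. When it crosses downwards, the arrow is backward. The zigzag for $J^*$ is the dual one.

If $K$ is an inner spiral, then $J$ is acyclic except during the initial descent of $B$ and the final descent of $A$. Each descent is a chain of arrows in one direction between acyclic complexes. So both homotopy colimits are acyclic.

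If $K=W$, the initial descent gives $0\to\mathbb Z$ and the final one gives $\mathbb Z\to0$. Each passage through the clasp gives
$$\mathbb Zx\ \simeq\ \operatorname{span}(x,x',y')\ \leftarrow\ \operatorname{span}(x,x')\ \leftarrow\ \mathbb Z(x'+qx).$$
As $dy'=x'$, the composite is multiplication by $q$. The whole zigzag reduces to
$$0\to\mathbb Z\xleftarrow{\ q^m\ }\mathbb Z\to0 .$$
Both this diagram and its dual have homotopy colimit $\operatorname{Cone}(q^m)$.

To find the degrees, apply Lemma 7 to the satellite of $W\cup E(m)$. Admissibility of the resulting homology shows that the two degrees sum to $-1$. Shifting the Maslov potential of $E(m)$ by one shifts them by one in opposite directions. ∎

### 6.4. Conclusion

Let $H$ be admissible with $\operatorname{rank}H_0\ge2\nu(H)$. Decompose its torsion into pairs of cyclic groups of prime power order.

For each prime $p$ that occurs, take the link of §6.3 with $q=p$. Give it one spiral $E(m)$, suitably graded, for each pair $(\mathbb Z/p^m)\langle k\rangle\oplus(\mathbb Z/p^m)\langle-k-1\rangle$. Apart from one $\mathbb Z\langle1\rangle$ per component, these links contribute the torsion of $H$ and $\mathbb Z^{2\nu(H)}\langle0\rangle$.

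For each remaining pair $\mathbb Z\langle k\rangle\oplus\mathbb Z\langle-k\rangle$, take the Hopf link given by the four-strand plat whose middle strands cross twice, in degrees $k$ and $-k$. With both crossings sent to zero, its linearized differential vanishes.

Take the split union of all these links and one standard unknot. By Lemma 7, joining its components gives a knot with linearized contact homology $H$. ∎
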